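# Voisin's stability theorem for singular Lagrangian subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin proved that a Lagrangian submanifold of a compact hyperkähler manifold deforms, without obstructions, along the locus where its class remains Hodge. Lehn extended this to normal crossings. We prove it for all seminormal Lagrangian subvarieties, and we give a sharp bound on its failure for arbitrary singularities. We also show that normal Lagrangian singularities are rigid in one-parameter families. Finally, we show that a hypothesis on the singularities is necessary even for algebraic cycles: there is an irreducible Lagrangian surface whose class stays Hodge along a deformation while no positive multiple of it stays effective. The main tool is the exponential linearisation of the Maurer–Cartan equation used by Braun and Lazarev for homotopy BV algebras.

## 1. Introduction

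Let $(X,\sigma)$ be a compact Kähler irreducible holomorphic symplectic manifold of dimension $2n$. Let $M$ be the smooth base germ of its Kuranishi family $(X_t,\sigma_t)$. A *Lagrangian subvariety* is a reduced closed subspace $Y\subset X$ of pure dimension $n$, possibly reducible, with $\sigma|_{Y_{\rm reg}}=0$.

Let $\nu:\tilde Y\to X$ be a resolution of $Y$ followed by the inclusion. Write $K$ for the kernel and $r$ for the rank of $\nu^*:H^2(X,\mathbb C)\to H^2(\tilde Y,\mathbb C)$. Then
$$M'_Y=\{t\in M:[\sigma_t]\in K\}$$
is smooth of codimension $r$. It is the locus where the classes of all components of $Y$ remain Hodge [Vo], [Leh, §2].

Let $\operatorname{Def}^{\rm lt}(X,Y)$ be the base of the universal locally trivial deformation of the pair [FK], [Leh, §2]. Let $\pi:\operatorname{Def}^{\rm lt}(X,Y)\to M$ be the forgetful map, and $M_Y$ the smallest closed subgerm through which $\pi$ factors.

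**Problem.** Does a singular Lagrangian subvariety $Y$ deform along $M'_Y$, and are its deformations unobstructed?

### Previous results

- Voisin [Vo] proved that for smooth $Y$ the space $\operatorname{Def}^{\rm lt}(X,Y)$ is smooth and $\pi$ is a submersion onto $M'_Y$.
- Lehn [Leh] proved the same when $Y$ has normal crossings. For a Lagrangian, this means that every singularity has the form $\{z_1z_2=0\}\subset\mathbb C^{n+1}$. For arbitrary $Y$ he obtained the inclusion $(M_Y)_{\rm red}\subset M'_Y$, which produces no deformations.
- Höring, Lazić and Lehn [HLL] recently proved unobstructedness of all deformations in a fixed $X$, including smoothings. Their result is again for normal crossings, and for étale covers of them.
- Sevenheck and van Straten [SvS] proved local rigidity under cohomological hypotheses. They verified these, for instance, for open swallowtails and for rational triple points in $\mathbb C^4$.

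### New results

Put
$$u(Y)=\dim\operatorname{coker}\big(H^1(Y,\mathbb C)\to H^1(Y,\mathcal O_Y)\big).$$

**Theorem A.** *Let $Y\subset X$ be any Lagrangian subvariety.*

1. *We have $r\le\operatorname{codim}_MM_Y\le r+u(Y)$.*
2. *If $u(Y)=0$, then $\operatorname{Def}^{\rm lt}(X,Y)$ is smooth and $\pi$ is a submersion onto $M'_Y$.*
3. *If $Y^{\rm sn}$ is the seminormalisation, then $u(Y)\le h^0(\mathcal O_{Y^{\rm sn}}/\mathcal O_Y)$. In particular, (2) applies to every seminormal $Y$.*

So a seminormal Lagrangian deforms, with the same singularities, wherever the classes of its components remain Hodge. This covers all normal Lagrangians and all Du Bois Lagrangians. It also covers singularities given by products of nodes, or by two smooth branches meeting cleanly in any codimension. The upper bound in (1) is attained with $u(Y)>0$ (Remark 5.4).

For normal $Y$ we can drop the restriction to locally trivial deformations.

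**Theorem B.**

1. *Let $\sigma_t$ be a holomorphic family of symplectic forms on a ball $B\subset\mathbb C^{2n}$, parametrised by a disc $\Delta$. Let $\mathcal Y\subset B\times\Delta$ be a flat family of Lagrangian subvarieties $Y_t\subset(B,\sigma_t)$. If $Y_0$ is normal at $y$, then the family of triples $(B,\sigma_t,Y_t)$ is trivial near $(y,0)$.*
2. *Let $Y\subset X$ be a normal Lagrangian subvariety, and let $D$ be the germ at $[Y]$ of the relative Douady space of the Kuranishi family. Then $D_{\rm red}=\operatorname{Def}^{\rm lt}(X,Y)$, and this germ is smooth over $M'_Y$ of relative dimension $h^1(Y,\mathcal O_Y)$. If $Y$ has rational singularities, the Douady space of $X$ is itself smooth at $[Y]$.*

In particular, a normal Lagrangian singularity never has a Lagrangian smoothing.

One might hope that every Lagrangian deforms along $M'_Y$ at least as a cycle, as integral curves on K3 surfaces do. This is false.

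**Theorem C.** *There exist a smooth proper family $(X_t)_{t\in\Delta}$ of projective irreducible symplectic fourfolds and an irreducible Lagrangian surface $Y\subset X_0$ with the following properties. The class $[Y]$ is algebraic on every $X_t$. For $t\ne0$, no positive multiple of $[Y]$ is the class of an effective cycle on $X_t$.*

We do not study smoothings of non-normal Lagrangians, so these results complement [HLL].

### Method and credit

Braun and Lazarev [BL] use the identity
$$\mathsf D\,e^{a}=e^{a}\,e^{-\operatorname{ad}a}(\mathsf D)$$
to turn a Maurer–Cartan equation into a linear one. They combine it with a degeneration property, which they verify by comparing a de Rham complex with a constant sheaf.

We apply this scheme to the complex of forms vanishing on $Y$, taking $\mathsf D=d$ and $a$ the contraction with a Kodaira–Spencer form. Lehn's proof needs Hodge theory for differential forms on $Y$ over Artinian rings, which is why it requires normal crossings. After linearisation, we need degeneration at only one place, and only on the central fibre. The number $u(Y)$ bounds its failure there.

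When there is no $Y$, the use of closed 2-forms goes back to Bogomolov [Bo]; see also [KV] and [KuV]. The Cartan calculus below is standard [Man]. Factoring through a constant sheaf is a device of Du Bois and Jarraud [DJ]. Theorem B combines an argument of Greuel and Steenbrink [GS] with Moser's trick. The flops in Theorem C are familiar from the Hilbert square of the $A_2$ resolution; see [AW].

## 2. Hodge-theoretic input

We use the following known facts.

- $Y$ is projective, and $(M_Y)_{\rm red}\subset M'_Y$ [Leh, §§1–2].
- $K$ is a sub-Hodge structure containing $\sigma$ and $\bar\sigma$. Hence $\nu^*H^2(X,\mathbb C)\subset H^{1,1}(\tilde Y)$ and $\dim M'_Y=\dim K^{1,1}$.
- $K=\ker\big(H^2(X,\mathbb C)\to H^2(Y,\mathbb C)\big)$, by strictness of the weight filtration [De, 8.2.7]. See [Fu] for the Kähler setting.

**Proof of Theorem A(3).** Let $\underline\Omega^0_Y$ be the zeroth Du Bois complex. It has no cohomology in negative degrees, and $\mathcal H^0(\underline\Omega^0_Y)=\mathcal O_{Y^{\rm sn}}$ [Sa, §5]. Thus the second map in
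$$H^1(Y,\mathbb C)\to H^1(Y,\mathcal O_{Y^{\rm sn}})\to\mathbb H^1(Y,\underline\Omega^0_Y)$$
is injective. The composite is surjective because $Y$ is projective [DB]. So the first map is surjective.

It follows that $H^1(Y,\mathcal O_Y)$ is spanned by the image of $H^1(Y,\mathbb C)$ and the kernel of $H^1(\mathcal O_Y)\to H^1(\mathcal O_{Y^{\rm sn}})$. This kernel is a quotient of $H^0(\mathcal O_{Y^{\rm sn}}/\mathcal O_Y)$. ∎

## 3. Linearisation and the proof of Theorem A

### 3.1 The Lie algebra and its module

Let $J^p=\ker(\Omega^p_X\to\nu_*\Omega^p_{\tilde Y})$ be the coherent sheaf of holomorphic $p$-forms whose pull-back to $Y_{\rm reg}$ vanishes. Then $J^\bullet$ is a differential ideal, and $J^0=I$ is the ideal of $Y$.

Let $\Theta\subset T_X$ be the sheaf of vector fields preserving $I$. Since $Y$ is reduced, these are the fields tangent to $Y_{\rm reg}$. Contraction with them preserves $J^\bullet$. Since $Y$ is Lagrangian, $v\mapsto i_v\sigma$ is an isomorphism
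$$\Theta\cong J^1.\tag{3.1}$$

Let $\mathcal E^{p,q}$ be the sheaf of smooth $(p,q)$-forms. The sheaf $\mathcal E^{0,0}$ is flat over $\mathcal O_X$ [Mal, Ch. VI]. Hence $\mathcal E^{0,\bullet}\otimes J^p$ is a fine resolution of $J^p$ contained in $\mathcal E^{p,\bullet}$, and similarly for $\Theta$. Put
$$\mathsf J^{p,q}=\Gamma(X,\mathcal E^{0,q}\otimes J^p),\qquad \mathfrak g^q=\Gamma(X,\mathcal E^{0,q}\otimes\Theta).$$
The total space $\mathsf J$ is preserved by $\partial$, by $\bar\partial$, and by the contractions $i_\xi$ for $\xi\in\mathfrak g$. It is annihilated by $\nu^*$. The complex $(\mathsf J,d)$ computes $\mathbb H^*(X,J^\bullet)$.

Let $(A,\mathfrak m)$ be a local Artinian $\mathbb C$-algebra. Locally trivial deformations of $(X,Y)$ over $A$ are classified by $H^1(X,\exp(\Theta\otimes\mathfrak m))$. By the standard comparison with a fine resolution [Man], they correspond to gauge classes of elements $\xi\in\mathfrak g^1\otimes\mathfrak m$ satisfying
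$$F(\xi):=\bar\partial\xi-\tfrac12[\xi,\xi]=0.$$

A *small extension* is a quotient $A\to A'=A/(\varepsilon)$ with $\varepsilon\neq0$ and $\varepsilon\mathfrak m=0$. If $\xi$ is any lift of a solution $\xi'$ over $A'$, then $F(\xi)=\varepsilon o$ for a cocycle $o$. The class $[o]\in H^2(X,\Theta)$ vanishes exactly when $\xi'$ lifts to a solution.

We have $[\bar\partial,i_\xi]=i_{\bar\partial\xi}$ and $[[\partial,i_\xi],i_\xi]=-i_{[\xi,\xi]}$, and contractions commute. So for every $\xi\in\mathfrak g^1\otimes\mathfrak m$, the exponential identity reads
$$e^{-i_\xi}\,d\,e^{i_\xi}=\partial+\big(\bar\partial+[\partial,i_\xi]\big)+i_{F(\xi)}.\tag{3.2}$$
Both sides are derivations, so one can also check this directly on functions, on $dz_j$ and on $d\bar z_j$. The three summands have bidegrees $(1,0)$, $(0,1)$ and $(-1,2)$.

### 3.2 The obstructions

**Lemma 3.1.** *If $F(\xi)=0$, there is $s\in\mathsf J^{2,0}\otimes A$ such that $s\equiv\sigma\pmod{\mathfrak m}$ and $e^{i_\xi}s$ is closed.*

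*Proof.* The deformation of $X$ defined by $\xi$ is pulled back from the Kuranishi family. So $\sigma$ extends to a closed relative holomorphic 2-form on it. The holomorphic functions $f$ of this deformation satisfy $df=e^{i_\xi}\partial f$. The extension is therefore $e^{i_\xi}s$ for a smooth $A$-valued $(2,0)$-form $s\equiv\sigma$.

We show that $s\in\mathsf J^{2,0}\otimes A$ by induction on the length of $A$. The case $A=\mathbb C$ is the Lagrangian condition. For a small extension, induction gives
$$s=s_1+\varepsilon\tau,\qquad s_1\in\mathsf J^{2,0}\otimes A,$$
where $\tau$ is a smooth $(2,0)$-form.

By (3.2), $(\bar\partial+[\partial,i_\xi])s=0$. Hence $\bar\partial\tau\in\mathsf J^{2,1}$. Since $\mathcal E^{0,\bullet}\otimes J^2$ is a resolution, locally $\tau=\tau_0+\tau_1$ with $\tau_0$ holomorphic and $\tau_1$ a section of $\mathcal E^{0,0}\otimes J^2$. In particular, $\nu^*\tau$ is a holomorphic 2-form on $\tilde Y$.

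We also have $\nu^*(e^{i_\xi}s)=\varepsilon\,\nu^*\tau$. As $e^{i_\xi}s$ is closed on $X$, the class of $\nu^*\tau$ lies in $\nu^*H^2(X,\mathbb C)\subset H^{1,1}(\tilde Y)$. Thus $\nu^*\tau=0$. Each $\tau_0$ is then a section of $J^2$, so $\tau\in\mathsf J^{2,0}$. ∎

**Proposition 3.2.** *Under (3.1), every obstruction class lies in*
$$V=\operatorname{im}\big(\partial:H^2(X,I)\to H^2(X,J^1)\big).$$

*Proof.* Let $A\to A'$ be a small extension and $\xi'$ a solution over $A'$. Choose $s'$ by Lemma 3.1. Then $\Omega'=e^{i_{\xi'}}s'$ is a closed element of $\mathsf J^2\otimes A'$. Closedness is a linear condition, so $\Omega'$ lifts to a closed element $\Omega\in\mathsf J^2\otimes A$.

Put $s=\Omega^{2,0}$. The map
$$\mathfrak g^1\otimes A\to\mathsf J^{1,1}\otimes A,\qquad \xi\mapsto i_\xi s,$$
is an isomorphism, since it is one modulo $\mathfrak m$ by (3.1). Define $\xi$ by $i_\xi s=\Omega^{1,1}$. By uniqueness, $\xi$ lifts $\xi'$. Therefore
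$$\Omega=e^{i_\xi}s+\varepsilon b\quad\text{for some } b\in\mathsf J^{0,2}.$$

Write $F(\xi)=\varepsilon o$. Apply $e^{-i_\xi}d$ to the last equation and use (3.2). The components of types $(0,3)$ and $(1,2)$ give
$$\bar\partial b=0,\qquad i_o\sigma=-\partial b.$$
So the obstruction is $-\partial[b]\in V$. ∎

### 3.3 Degeneration

Let $j:X\setminus Y\to X$ be the inclusion. The inclusion $j_!\mathbb C\subset I$ defines a map of complexes $j_!\mathbb C\to J^\bullet$. We do not need it to be a quasi-isomorphism. It gives
$$\gamma:H^2(X,Y;\mathbb C)\to H^2(\mathsf J,d)\to H^2(X,I),$$
where the second map takes the $(0,2)$-component.

A closed $\theta\in\mathsf J^2$ satisfies $\partial\theta^{0,2}=-\bar\partial\theta^{1,1}$. Thus $\partial\circ\gamma=0$, and
$$\dim V\le\dim\operatorname{coker}\gamma.\tag{3.3}$$

By §2 and the vanishing of $H^1(X,\mathbb C)$, we have a commutative diagram with exact rows:
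$$\begin{array}{ccccccccc}
0&\to&H^1(Y,\mathbb C)&\to&H^2(X,Y;\mathbb C)&\to&K&\to&0\\
&&\downarrow&&\downarrow{\scriptstyle\gamma}&&\downarrow\\
0&\to&H^1(Y,\mathcal O_Y)&\to&H^2(X,I)&\to&H^2(X,\mathcal O_X)&\to&0.
\end{array}$$
The right vertical map is onto because $\bar\sigma\in K$. This also gives exactness at the lower right. Its kernel is $\mathbb C\sigma\oplus K^{1,1}$.

Let $U$ be the cokernel of the left vertical map, of dimension $u=u(Y)$. The snake lemma gives an exact sequence
$$\ker\gamma\to\mathbb C\sigma\oplus K^{1,1}\xrightarrow{\ \kappa\ }U\to\operatorname{coker}\gamma\to0.$$
Let $k$ be the rank of $\kappa$, and put $m=\dim K^{1,1}=\dim M'_Y$. By (3.3),
$$\dim V\le u-k.\tag{3.4}$$

The differential $d\pi$ at the origin is identified with $H^1(X,J^1)\to H^1(X,\Omega^1_X)$. Let $\alpha\in K^{1,1}\cap\ker\kappa$. It lifts to $\ker\gamma$. So it is represented by a closed $\theta\in\mathsf J^2$ with $\theta^{0,2}=\bar\partial\beta$ for some $\beta\in\mathsf J^{0,1}$. The $(1,1)$-component of $\theta-d\beta$ is then $\bar\partial$-closed, and its class in $H^1(X,J^1)$ maps to $\alpha$. Hence
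$$\operatorname{rank}d\pi\ge m-k.\tag{3.5}$$

**Proof of Theorem A(1) and A(2).** By Proposition 3.2, $V$ is a complete obstruction space. So $\operatorname{Def}^{\rm lt}(X,Y)$ is formally cut out in its tangent space by at most $\dim V$ equations. Put $f=\dim\ker d\pi$. By (3.4) and (3.5),
$$\dim\operatorname{Def}^{\rm lt}(X,Y)\ge f+(m-k)-(u-k)=f+m-u.$$
The fibre $\pi^{-1}(0)$ has dimension at most $f$. Therefore $\dim M_Y\ge m-u$. Together with $(M_Y)_{\rm red}\subset M'_Y$, this proves (1).

If $u=0$, then $k=0$ and $V=0$. So $\operatorname{Def}^{\rm lt}(X,Y)$ is smooth. Being reduced, it maps into $M'_Y$, and by (3.5) this map is a submersion. ∎

## 4. Normal Lagrangians

**Lemma 4.1.** *Let $Z$ be a normal subvariety of a complex manifold. Let $\lambda$ be an ambient holomorphic 1-form whose pull-back to $Z_{\rm reg}$ is closed. Then near every point of $Z$ there is $g\in\mathcal O_Z$ with $\lambda=dg$ on $Z_{\rm reg}$.*

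*Proof.* Let $\varphi:\tilde Z\to Z$ be a resolution and let $z\in Z$. The closed form $\varphi^*\lambda$ vanishes on the smooth locus of the reduced fibre $\varphi^{-1}(z)$. So its local primitives are locally constant on that fibre. Normalised to vanish there, they glue to an element of $(\varphi_*\mathcal O_{\tilde Z})_z=\mathcal O_{Z,z}$. ∎

For smoothings of isolated singularities, the next lemma is due to Greuel and Steenbrink [GS]. We check that their argument needs neither assumption.

**Lemma 4.2.** *Let $(\mathcal Y,y)\to(\Delta,0)$ be flat with normal special fibre $Y_0$. Then its Milnor fibre $\Phi$ is connected, and $b_1(\Phi)=0$.*

*Proof.* The local monodromy $T$ is quasi-unipotent [Lê]. A base change $t\mapsto t^N$ preserves both the hypotheses and $\Phi$, so we may assume $T$ is unipotent.

Choose a Milnor representative. Then $\mathcal Y$ is Stein, $\mathcal Y$ and $Y_0$ are contractible, and $\mathcal Y^*=\mathcal Y\setminus Y_0$ is a topological fibre bundle over the punctured disc [Lê]. By flatness we may assume that $\mathcal Y$ and all its fibres are normal.

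Since $\mathcal Y^*$ is connected, $T$ permutes the components of $\Phi$ transitively. As $T$ is unipotent, $\Phi$ is connected. The Wang sequence gives
$$b_1(\mathcal Y^*)=1+\dim H^1(\Phi,\mathbb Q)^T.$$

Put $Z=\operatorname{Sing}Y_0$. Then $Y_0\setminus Z$ is a connected smooth divisor, and $\mathcal Y$ is smooth along it. The Gysin sequence gives
$$b_1(\mathcal Y^*)\le1+b_1(\mathcal Y\setminus Z).$$

Normality gives $\operatorname{depth}_Z\mathcal O_{Y_0}\ge2$, so $\operatorname{depth}_Z\mathcal O_{\mathcal Y}\ge3$. Thus $\mathcal H^i_Z(\mathcal O_{\mathcal Y})=0$ for $i\le2$ [BS, Ch. II, §3], and
$$H^1(\mathcal Y\setminus Z,\mathcal O)=H^1(\mathcal Y,\mathcal O)=0.$$
Every unit on $\mathcal Y\setminus Z$ extends to a unit on $\mathcal Y$, and so has a logarithm. The exponential sequence now gives $H^1(\mathcal Y\setminus Z,\mathbb Z)=0$.

Hence $H^1(\Phi,\mathbb Q)^T=0$. Since $T$ is unipotent, $H^1(\Phi,\mathbb Q)=0$. ∎

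**Proof of Theorem B(1).** Shrink to a Milnor representative at $y$. By Lemma 4.2, every $Y_t$ is normal and connected with $b_1(Y_t)=0$.

Choose a holomorphic 1-form $\lambda$ on $B\times\Delta$ such that $d\lambda$ restricts to $\sigma_t$ on each fibre. By Lemma 4.1 and the vanishing of $b_1$, the form $\lambda$ has a primitive $g_t$ on each $Y_t$. After shrinking $\Delta$, normalise these primitives to vanish along a holomorphic section through a smooth point of $Y_0$.

Let $\mathcal Y^\circ$ be the locus where $\mathcal Y\to\Delta$ is smooth. Its fibres are connected. The functions $g_t$ define a holomorphic function $g$ on $\mathcal Y^\circ$. Indeed, holomorphic relative primitives exist locally on $\mathcal Y^\circ$, and one continues them along a path in a fibre starting at the section. Thus
$$\lambda-dg=h\,dt\quad\text{on }\mathcal Y^\circ$$
for a holomorphic function $h$.

The complement of $\mathcal Y^\circ$ has codimension at least two in the normal space $\mathcal Y$. So $h$ extends to $\mathcal Y$, and then to $B\times\Delta$. Put
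$$\omega=d\lambda-dh\wedge dt.$$
This form is closed, restricts to $\sigma_t$ on each fibre, and pulls back to zero on $\mathcal Y^\circ$.

Its kernel is spanned by a unique vector field $v$ with $dt(v)=1$. Every isotropic subspace of dimension $n+1$ contains this kernel. So $v$ is tangent to $\mathcal Y^\circ$, and hence preserves the ideal of $\mathcal Y$. Also $\mathcal L_v\omega=0$. The flow of $v$ is the required trivialisation. ∎

**Proof of Theorem B(2).** The germ $\operatorname{Def}^{\rm lt}(X,Y)$ is a closed subgerm of $D$. By Theorem A it is smooth over $M'_Y$.

Consider an arc in $D$ through $[Y]$, with subvarieties $Y_t\subset X_t$. They are normal for small $t$. They are also Lagrangian, for the following reason. The class $\bar\sigma$ vanishes on $Y$, hence on a neighbourhood of $Y$ in the total space. So it lies in the sub-Hodge structure
$$\ker\big(H^2(X_t,\mathbb C)\to H^2(\tilde Y_t,\mathbb C)\big).$$
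For small $t$ its $(0,2)$-component is nonzero. This kernel therefore contains $\bar\sigma_t$ and $\sigma_t$.

By part (1), the arc lies in $\operatorname{Def}^{\rm lt}(X,Y)$. As this holds for every arc, $D_{\rm red}=\operatorname{Def}^{\rm lt}(X,Y)$.

The relative dimension is $\dim\ker d\pi=h^0(\Omega^1_X/J^1)$. A global section of $\Omega^1_X/J^1$ pulls back to a holomorphic form on $\tilde Y$, and so is closed. Lemma 4.1 gives
$$H^0(\Omega^1_X/J^1)=H^0(\mathcal O_Y/\mathbb C)=\ker\big(H^1(Y,\mathbb C)\to H^1(Y,\mathcal O_Y)\big).$$
Since $u(Y)=0$, this has dimension $b_1(Y)-h^1(\mathcal O_Y)$. For normal projective $Y$, the group $\operatorname{Pic}^0(Y)$ is an abelian variety. So $b_1(Y)=2h^1(\mathcal O_Y)$, and the relative dimension is $h^1(\mathcal O_Y)$.

Finally, suppose $Y$ has rational singularities. The normal sheaf $N_{Y/X}$ is torsion-free and agrees with $\Omega^1$ on $Y_{\rm reg}$. Holomorphic forms on $Y_{\rm reg}$ extend to $\tilde Y$ [KS]. Therefore
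$$h^0(N_{Y/X})\le h^0(\Omega^1_{\tilde Y})=h^1(\mathcal O_{\tilde Y})=h^1(\mathcal O_Y).$$
The Douady space of $X$ has dimension $h^1(\mathcal O_Y)$ at $[Y]$, so it is smooth there. ∎

## 5. A Lagrangian surface that does not deform

### 5.1 Mukai flops

Let $P\cong\mathbb P^2$ lie in a symplectic fourfold $W$, so that $N_{P/W}\cong\Omega^1_P$. The blow-up $\alpha:\hat W\to W$ of $P$ has as exceptional divisor the incidence variety $E\subset P\times P^\vee$. Contracting $E$ onto $P^\vee$ gives the Mukai flop $\beta:\hat W\to W^+$. This construction also works in smooth families of pairs $(W,P)$.

The divisor $E$ has degree $-1$ on both of its rulings. So the transform $L^+$ of a line bundle $L$ satisfies
$$\beta^*L^+=\alpha^*L+(L\cdot\ell)E,\tag{5.1}$$
where $\ell\subset P$ is a line.

**Lemma 5.1.** *Let $T\subset W$ be a smooth Lagrangian surface.*

1. *If $T\cap P$ is a reduced point $z$, then the transform of $T$ is its blow-up at $z$. It meets $P^\vee$ in the line dual to $z$.*
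2. *If $T\cap P$ is a reduced line $\ell$, then $\ell$ is a $(-1)$-curve on $T$, and the transform of $T$ is its contraction. It meets $P^\vee$ in the point $[\ell]$.*

*Proof.* In (1), the strict transform in $\hat W$ is $\operatorname{Bl}_zT$, with exceptional curve $\alpha^{-1}(z)$. The map $\beta$ embeds this curve, and the ideal of $P^\vee$ pulls back to its ideal. So $\beta$ embeds the surface.

In (2), the strict transform is isomorphic to $T$. Since $T$ is Lagrangian, $N_{\ell/T}\subset\Omega^1_P|_\ell$ is the conormal bundle of $\ell$. So the strict transform meets $E$ in the fibre $\beta^{-1}([\ell])$, and $\ell^2=-1$ on $T$. Thus $\beta$ factors through the contraction of $\ell$. On the contracted surface, the ideal of $P^\vee$ pulls back to an ideal generating $\mathcal O_T(-\ell)$. This must be the maximal ideal, so the induced map is an embedding. ∎

### 5.2 The construction

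For a general cubic form $G$ and small $t$, the quartic
$$S_t=\{x_0G+x_1x_2x_3(x_1+x_2+tx_3)=0\}\subset\mathbb P^3$$
is a smooth K3 surface. In the plane $x_0=0$ it contains the lines
$$R_1=\{x_1=0\},\qquad R_2=\{x_2=0\},\qquad R_3=\{x_1+x_2+tx_3=0\}.$$
Put $p=R_1\cap R_2$. Then $p\in R_3$ exactly when $t=0$. We often omit the index $t$.

In $W=S^{[2]}$ we use the following subvarieties.

- $\Gamma_q\cong\mathbb P^1$ parametrises the subschemes supported at $q\in S$. Put $\Gamma=\Gamma_p$.
- $Q_C=\bigcup_{q\in C}\Gamma_q$ for an irreducible curve $C$. Put $Q=Q_{R_3}$.
- $P_i=R_i^{[2]}$ for $i=1,2$. These are disjoint planes.
- $\Sigma(C,C')$ is the closure of $\{q+q':q\in C,\ q'\in C',\ q\ne q'\}$, for distinct irreducible curves $C,C'$. Put $\Sigma=\Sigma(R_1,R_2)$.

The surfaces $Q$ and $\Sigma$ are rational, hence Lagrangian.

Choose coordinates at $p$ with $R_1=\{y=x\}$, $R_2=\{y=-x\}$ and, when $t=0$, $R_3=\{x=0\}$. The ideals
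$$\big((x-a)^2-c,\ \ y-b-s(x-a)\big)$$
form a chart of $W$ with coordinates $(a,b,c,s)$. In this chart,
$$\begin{gathered}
P_1=\{s=1,\ b=a\},\qquad P_2=\{s=-1,\ b=-a\},\qquad \Sigma=\{a=sb,\ c=b^2\},\\
\Gamma=\{a=b=c=0\},\qquad Q=\{a=c=0\}\ \ (\text{for }t=0).
\end{gathered}\tag{5.2}$$
This chart and the one obtained by exchanging $x$ and $y$ cover $\Gamma$. We read off the following facts.

- $\Sigma$ is the blow-up of $R_1\times R_2$ at $(p,p)$, with exceptional curve $\Gamma$.
- $\Sigma\cap P_i$ is the reduced line $\ell_i=\{\zeta\subset R_i:p\in\zeta\}$. On $\Sigma$, the curves $\ell_1,\ell_2$ are the transforms of the two rulings through $(p,p)$.
- $Q\cap P_i$ is one reduced point $z_i$. For $t\neq0$, make the same computation at $R_i\cap R_3$.
- For $q\in R_i$, the intersection $\Gamma_q\cap P_i$ is one reduced point.

Let $W'$ be the flop of $P_1\cup P_2$, and denote transforms by primes. By Lemma 5.1, the surface $P:=\Sigma'$ is a plane and $\Gamma'$ is a line in it. The surfaces $Q'_t=\operatorname{Bl}_{z_1,z_2}Q_t$ form a smooth family.

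Define $X_t$ to be the flop of $P\subset W'_t$. Let $Q''_t\subset X_t$ be the transform of $Q'_t$, and set
$$Y=Q''_0.$$
This is an irreducible rational surface, so it is Lagrangian.

### 5.3 Projectivity

For a divisor $C$ on $S$, write $\mu(C)$ for the induced divisor on $W$. Let $2\delta$ be the exceptional divisor of the Hilbert–Chow morphism.

The divisor $h=\mathcal O_S(1)+R_1+R_2$ is nef and big, and it has degree zero exactly on $R_1$ and $R_2$. It defines a contraction $S\to\bar S$ of $R_1\cup R_2$ to a point $o$. Let $\rho:W\to\operatorname{Sym}^2\bar S$ be the induced map. Its positive-dimensional fibres are:

- the curves $\Gamma_q$ and $(R_1\cup R_2)+q$, for $q\notin R_1\cup R_2$;
- the central fibre $\rho^{-1}(2o)=P_1\cup P_2\cup\Sigma\cup Q_{R_1}\cup Q_{R_2}$.

**Lemma 5.2.** *Each $X_t$ is a projective irreducible symplectic manifold.*

*Proof.* Let $L=-\mu(R_1+R_2)-3\delta$, and use the same letter for its transforms. Since $\delta\cdot\Gamma_q=-1$ and $\delta\cdot\ell_i=1$, on $W$ we have
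$$L\cdot\Gamma_q=3,\qquad L\cdot(R_i+q)=1,\qquad L\cdot\ell_i=-2.$$
By (5.1), a general ruling of $Q_{R_i}$ has degree $1$ after $P_i$ is flopped. Likewise, on $W'$,
$$L\cdot\Gamma'=3-2-2=-1.\tag{5.3}$$

Let $W_1$ be obtained from $W$ by flopping some, all or none of $P_1,P_2$, and suppose that $W_1$ is projective. It maps birationally to $\operatorname{Sym}^2\bar S$. So $L$ is relatively linearly equivalent to an effective divisor. Moreover $K_{W_1}=0$, and $L$ is not relatively nef. The relative cone and contraction theorems [KM, 3.25] give a projective contraction of an $L$-negative extremal ray.

All contracted curves lie in the central fibre, so the contraction is small. By Wierzba and Wiśniewski [WW], the exceptional locus of a small projective contraction of a symplectic fourfold is a disjoint union of planes. Their Mukai flop is projective, since $L$ becomes ample relative to the target of the contraction.

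These planes are components of the central fibre on which $L$ is negative. They cannot be transforms of the $Q_{R_i}$, nor planes $P_i^\vee$, because those contain curves of positive degree. The transform of $\Sigma$ is a plane only after both $P_i$ have been flopped.

Starting from $W$, this procedure must therefore flop $P_1$ and $P_2$, and then $P$. So $X_t$ is projective. It is isomorphic to $S_t^{[2]}$ outside codimension two, so it is irreducible symplectic. ∎

### 5.4 The class of $Y$

**Lemma 5.3.** *There is an integer $e\ge1$ such that $[Y]=[Q''_t]-e[P^\vee_t]$ for $t\ne0$.*

*Proof.* Let $t\ne0$. Since $p\notin R_3$, we have $Q\cap\Sigma=\emptyset$ and $z_i\notin\ell_i$. By Lemma 5.1, $Q'_t\cap P=\emptyset$. Hence
$$L^2\cdot Q''_t=L^2\cdot Q'_t=L^2\cdot Q'_0.$$

Now let $t=0$. As a set, $Q'\cap P=\Gamma'$. On $Q'$ we have $(\Gamma')^2=-2$, because both $z_i$ lie on the ruling $\Gamma$. By (5.2), near the point $b=s=0$ the ideal of $P$ restricts on $Q'$ to
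$$(sb,b^2)=b\cdot(s,b).$$
Thus $I_P\mathcal O_{Q'}=\mathcal O(-\Gamma')\cdot\mathfrak b$ for a proper ideal $\mathfrak b$ of finite colength. Let $e\ge1$ be its total multiplicity.

In the blow-up $\alpha$ of $P$, the strict transform of $Q'$ is $\operatorname{Bl}_{\mathfrak b}Q'$. On it, $E$ restricts to $\alpha^*\Gamma'+E_{\mathfrak b}$, where $E_{\mathfrak b}$ is exceptional and $E_{\mathfrak b}^2=-e$. By (5.1) and (5.3),
$$\begin{aligned}
L^2\cdot Y&=(\alpha^*L-\alpha^*\Gamma'-E_{\mathfrak b})^2\\
&=L^2\cdot Q'_0+2-2-e\\
&=L^2\cdot Q'_0-e.
\end{aligned}$$

The last flop is an isomorphism away from $P$, and the $Q'_t$ form a smooth family. So the limit cycle of $Q''_t$ as $t\to0$ is $Y+e'P^\vee$ for some $e'\ge0$. Since $L^2\cdot P^\vee=1$, comparing degrees gives $e'=e$. ∎

**Proof of Theorem C.** By Lemma 5.3, $[Y]$ is algebraic on every $X_t$.

Fix $t\ne0$, and suppose that an effective cycle $Z$ has class $N[Y]$ with $N\ge1$. Then
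$$Z_1=Z+NeP^\vee$$
is effective of class $N[Q'']$.

The open set $W^\circ=W\setminus(P_1\cup P_2\cup\Sigma)$ is also open in $X_t$. Let $Z_2$ be the closure in $W$ of $Z_1|_{W^\circ}$. The localisation sequence in Borel–Moore homology gives
$$[Z_2]=N[Q]+a_1[P_1]+a_2[P_2]+a_3[\Sigma],\qquad a_i\in\mathbb Q.\tag{5.4}$$

The class $\mu(h)$ is the pull-back under $\rho$ of an ample class. By (5.4), $\mu(h)^2\cdot Z_2=0$. So $\rho$ maps each component of $Z_2$ to a curve or a point. From the list of fibres of $\rho$, and extending our notation linearly, we get
$$Z_2=Q_{C_0}+\Sigma(R_1,C_1)+\Sigma(R_2,C_2).$$
Here the $C_i$ are effective divisors on $S$, and $C_1,C_2$ contain neither $R_1$ nor $R_2$.

Let $H$ be a divisor on $S$. We intersect (5.4) with three classes in turn.

First, intersecting with $\mu(h)\mu(H)$ gives
$$(h\cdot C_1)(H\cdot R_1)+(h\cdot C_2)(H\cdot R_2)=0.$$
Taking $H$ ample yields $C_1=C_2=0$.

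Next, intersecting with $\mu(H)^2$ gives
$$a_1(H\cdot R_1)^2+a_2(H\cdot R_2)^2+2a_3(H\cdot R_1)(H\cdot R_2)=0$$
for all $H$. Since $R_1$ and $R_2$ are numerically independent, all $a_i$ vanish.

Finally, $\delta\cdot\mu(H)\cdot Q_C=-2H\cdot C$. So $C_0$ is numerically equivalent to $NR_3$. As $C_0$ is effective and $R_3^2<0$, this forces $C_0=NR_3$.

Thus $Z_2=NQ$, and $Z_1-NQ''$ is effective. It is homologous to zero, yet it contains $P^\vee$. This is impossible on the projective manifold $X_t$. ∎

By Theorem A, this surface has $u(Y)>0$. In particular it is not seminormal.

**Remark 5.4.** The upper bound in Theorem A(1) is attained by the curve $Y=R_1\cup R_2\cup R_3$ in $S_0$. Here $r=3$, $b_1(Y)=0$ and $h^1(\mathcal O_Y)=1$, so $u(Y)=1$. The normalisation has no holomorphic 1-forms, so $\pi$ is a closed embedding. The arc $(S_t)$ lies in $M'_Y$. It does not lie in $M_Y$, because the three lines are rigid and cease to be concurrent. Hence $\operatorname{codim}_MM_Y=4=r+u(Y)$.
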